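# A SHORT PROOF OF THE HULL AND DUALITY THEOREMS FOR LIE AFFGEBROIDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short self-contained proof is given of the result of Grabowska, Grabowski and Urbański that a Lie affgebroid can be described both as a Lie algebroid on its vector hull and as a linear aff-Poisson bracket. The bracket is never split by means of a reference section, and no Jacobi identity has to be expanded.

## 1. Introduction

In time-dependent mechanics velocities form an affine bundle, so an affine counterpart of a Lie algebroid is needed. Such structures were introduced in [12], [2], [11], and were named Lie affgebroids in [2]. The main result of [2] gives two equivalent descriptions of a Lie affgebroid structure on an affine bundle $A$. It is a Lie algebroid structure on the vector hull $\widehat A$ for which the canonical 1-form is closed ([2], Theorems 10 and 11; independently [11]). It is also a linear aff-Poisson bracket on the dual side ([2], Theorem 19).

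The proofs known to us choose a section of $A$ and split the bracket into a bracket on the model bundle and an operator. One shows that these are a Lie algebroid and a derivation of it ([2], Theorem 4, which relies on [12]). One then forms their semidirect product and verifies the axioms ([2], Theorem 8). In [11], Theorem 2, this verification is described as "straightforward but rather lengthy", and only the Leibniz rule is written out. For the duality, the two pieces are dualized separately and joined again in [2]. A later approach ([3], [9]) combines the hull theorem with Courant's theorem [1] and with a correspondence between aff-Poisson brackets and invariant Poisson tensors.

The purpose of this note is to show that the splitting, and the verifications it causes, can be dropped. Sections of $A$ generate the sections of $\widehat A$, so the Leibniz rule dictates the extended bracket, and a single identity shows that the resulting formula is consistent. Every later obstruction is a quasi-derivation or a tensor, and it vanishes because it vanishes on sections of $A$. The theorems themselves are not new. Their proofs below use no result of the papers quoted, and the ideas that are borrowed are credited in the remarks.

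Section 2 contains the definitions. The hull is constructed in Section 3 by a purely algebraic argument. In Section 4 the five characterizations of [2], Theorem 11, are shown to be one and the same equation. The duality is proved in Section 5. Bundles of rank zero, for which the statements need a correction, are treated in Section 6.

## 2. Notation and preliminaries

All bundles are smooth, and bundle morphisms cover the identity. Let $A\to M$ be an affine bundle of rank $n$ modelled on a vector bundle $V$. **In Sections 2–5 we assume that $n\ge 1$.** The letters $a,b,c$ denote elements of $\mathcal A=\mathrm{Sec}(A)$. Every point of $A$ lies on such a section.

Let $A^\dagger$ be the vector bundle of affine functions on the fibres of $A$, and let $\varphi$ be its section given by the constant function $1$. The *vector hull* is $\widehat A=(A^\dagger)^*$. Evaluation identifies $A$ and $V$ with the subbundles $\{\varphi=1\}$ and $\{\varphi=0\}$ of $\widehat A$. An affine morphism $\gamma\colon A\to TM$ has a unique linear extension to $\widehat A$, which we also denote by $\gamma$. The set $\mathcal A$ generates the $C^\infty(M)$-module $\mathrm{Sec}(\widehat A)$, since
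$$X=\big(X+(1-\varphi(X))a\big)+(\varphi(X)-1)\,a$$
and the first summand belongs to $\mathcal A$.

For a bi-affine bracket we write $[a,X]^{\mathsf v}=[a,b+X]-[a,b]$ for its linear part in the second argument.

**Definition 1** ([2]). An *affine Lie bracket* on an affine space is a skew-symmetric bi-affine map into the model vector space which satisfies
$$[a,[b,c]]^{\mathsf v}+[b,[c,a]]^{\mathsf v}+[c,[a,b]]^{\mathsf v}=0. \tag{1}$$
A *Lie affgebroid bracket* on $A$ is an affine Lie bracket on $\mathcal A$ for which there is an affine morphism $\gamma\colon A\to TM$, the *anchor*, with
$$[a,fX]^{\mathsf v}=f[a,X]^{\mathsf v}+\gamma(a)(f)X,\qquad f\in C^\infty(M),\ X\in\mathrm{Sec}(V). \tag{2}$$

Since $n\geq1$, the bracket determines the anchor. Since $[a,a]=0$, we have
$$[a,b-a]^{\mathsf v}=[a,b]. \tag{3}$$

A *quasi-derivation* of a vector bundle is an $\mathbb R$-linear operator $D$ on its sections such that $D(fX)=fD(X)+\xi(f)X$ for some vector field $\xi$. A *Lie algebroid bracket* is a Lie bracket on sections which satisfies the Leibniz rule $[X,fY]=f[X,Y]+\gamma(X)(f)Y$ for some vector bundle morphism $\gamma$ into $TM$.

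The *Jacobiator* $J(X,Y,Z)=[X,[Y,Z]]+[Y,[Z,X]]+[Z,[X,Y]]$ of a skew-symmetric bilinear bracket is skew-symmetric, and
$$J(X,Y,\cdot)=\mathrm{ad}_X\,\mathrm{ad}_Y-\mathrm{ad}_Y\,\mathrm{ad}_X-\mathrm{ad}_{[X,Y]}. \tag{4}$$
Quasi-derivations, like vector fields, are closed under commutators. Hence, if a bracket is a quasi-derivation in each argument, so is its Jacobiator. In the same way, the Jacobiator of the bracket of functions defined by a bivector field is a trivector field.

## 3. Extension of the bracket to the hull

We need one observation.

**Lemma 1.** *A map $\mathrm{Sec}(\widehat A)^k\to\mathrm{Sec}(\widehat A)$ which is a quasi-derivation in each argument and vanishes on $\mathcal A^k$ is zero.*

*Proof.* Treating one argument after another, we may assume that $k=1$. A quasi-derivation $D$ vanishing on $\mathcal A$ vanishes on $\mathcal A-\mathcal A=\mathrm{Sec}(V)$. Thus $\xi(f)X=D(fX)-fD(X)=0$ for all $X\in\mathrm{Sec}(V)$, and so $\xi=0$. Therefore $D$ is $C^\infty(M)$-linear, and it vanishes on a generating set. ∎

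**Theorem 1** ([2], Theorem 10). *Every Lie affgebroid bracket on $A$ is the restriction of exactly one Lie algebroid bracket $[\,,]^\wedge$ on $\widehat A$.*

*Proof.* Uniqueness is Lemma 1 applied to the difference of two such brackets.

For finite sums $X=\sum_i f_ia_i$ and $Y=\sum_j g_jb_j$, with $f_i,g_j\in C^\infty(M)$ and $a_i,b_j\in\mathcal A$, put
$$[X,Y]^\wedge=\sum_{i,j}f_ig_j[a_i,b_j]+\sum_j\gamma(X)(g_j)\,b_j-\sum_i\gamma(Y)(f_i)\,a_i. \tag{5}$$
The right-hand side is skew-symmetric and additive in the two presentations. Two presentations of the same section differ by a presentation of $0$. So (5) is well defined once we know that it vanishes when $\sum_j g_jb_j=0$.

In that case $\sum_j g_j=\varphi(0)=0$, hence $\sum_j g_j(b_j-a)=0$ for every $a\in\mathcal A$. Applying $[a,\cdot]^{\mathsf v}$ and using (2), (3) and $\sum_j g_j=0$, we get
$$\sum_j g_j[a,b_j]+\sum_j\gamma(a)(g_j)\,b_j=0 .$$
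Put $a=a_i$, multiply by $f_i$ and sum over $i$. This shows that the first two sums in (5) cancel. The third is zero because $Y=0$.

The bracket (5) extends $[\,,]$. Replacing $g_j$ by $hg_j$ shows that it satisfies the Leibniz rule with anchor $\gamma$. By (3), $[a,X]^\wedge=[a,X]^{\mathsf v}$ for $X\in\mathrm{Sec}(V)$, so (1) says that the Jacobiator of $[\,,]^\wedge$ vanishes on $\mathcal A^3$. By (4) and Lemma 1 it is zero. ∎

**Remark.** Formula (5) has the shape of the bracket of an action Lie algebroid (cf. [7]). Identity (4) is the usual tool for showing that an anchor preserves brackets ([6], [10], [4]). What makes the proof short is that (5) respects the relations among the sections of $A$, and that Lemma 1 then carries the Jacobi identity from $\mathcal A$ to the whole hull.

## 4. Lie algebroids which restrict to the affine subbundle

A section $X$ of $\widehat A$ defines a linear function $\iota_X$ on $A^\dagger$. Likewise, a section $\mu$ of $A^\dagger$ defines a linear function $\iota_\mu$ on $\widehat A$. Functions are identified with their pull-backs. Let $\rho\colon A^\dagger\to V^*$ assign to an affine function its linear part. Let $\Phi$ be the vertical lift of $\varphi$, that is, the vector field on $A^\dagger$ with flow $p\mapsto p+t\varphi$. Then $\Phi(\iota_X)=\varphi(X)$.

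The next lemma plays the role of Lemma 1 on the dual side.

**Lemma 2.** *If $\rho(p)\ne0$, then every $\alpha\in T_p^*A^\dagger$ with $\langle\alpha,\Phi\rangle=1$ equals $\mathrm d_p\iota_a$ for some $a\in\mathcal A$. Consequently, a $k$-vector field on $A^\dagger$ which vanishes on all $(\mathrm d\iota_{a_1},\dots,\mathrm d\iota_{a_k})$ is zero.*

*Proof.* Let $p\in A^\dagger_m$. The restriction of $\alpha$ to the fibre $A_m^\dagger$ is an element of $\widehat A_m$ on which $\varphi$ equals $1$, so it is $b(m)$ for some $b\in\mathcal A$. The covector $\alpha-\mathrm d_p\iota_b$ vanishes on the fibre, so it is $\mathrm d_pf$ for some $f\in C^\infty(M)$ with $f(m)=0$. Choose $X\in\mathrm{Sec}(V)$ with $\iota_X(p)=1$. Then $a=b+fX$ has the required property.

The second claim follows because these covectors span $T_p^*A^\dagger$ and the points with $\rho(p)\neq0$ are dense. ∎

For the rest of this section $[\,,]$ is an arbitrary Lie algebroid bracket on $\widehat A$, with anchor $\gamma$. The following fact is due to Courant [1]. We include a proof, based on a known expression for the bracket in terms of a connection (see e.g. [8], Section 3).

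**Proposition 1.** *There is a unique bivector field $\Lambda$ on $A^\dagger$ such that $\{\iota_X,\iota_Y\}_\Lambda=\iota_{[X,Y]}$. It is a Poisson tensor.*

*Proof.* Take a linear connection $\nabla$ on $\widehat A$. By the Leibniz rule,
$$T(X,Y)=\nabla_{\gamma(X)}Y-\nabla_{\gamma(Y)}X-[X,Y]$$
is a tensor. At $p\in A^\dagger_m$, let $F'\in\widehat A_m$ be the derivative of a function $F$ along the fibre. Let $v^h$ be the horizontal lift of $v\in T_mM$ for the dual connection. Then $\iota_X'=X(m)$ and $v^h(\iota_X)=\langle p,\nabla_vX\rangle$. Hence
$$\{F,G\}_\Lambda(p)=\gamma(F')^h(G)-\gamma(G')^h(F)-\langle p,T(F',G')\rangle$$
defines a bivector field with the required property. Its Jacobiator is a trivector field which vanishes on all $(\mathrm d\iota_a,\mathrm d\iota_b,\mathrm d\iota_c)$, so it is zero by Lemma 2. The same lemma gives uniqueness. ∎

Recall that the Lie derivative and the exterior derivative of $\mu\in\mathrm{Sec}(A^\dagger)$ are given by
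$$(\mathcal L_X\mu)(Y)=\gamma(X)(\mu(Y))-\mu([X,Y]),\qquad \mathrm d\mu(X,Y)=(\mathcal L_X\mu)(Y)-\gamma(Y)(\mu(X)).$$
The *complete lift* of $X$ is the vector field $X^c$ on $\widehat A$ with $X^c(\iota_\mu)=\iota_{\mathcal L_X\mu}$ for all $\mu$.

**Theorem 2** ([2], Theorem 11). *For a Lie algebroid bracket on $\widehat A$ the following conditions are equivalent:*

(i) *it restricts to a Lie affgebroid bracket on $A$;*

(ii) *$[a,b]\in\mathrm{Sec}(V)$ for all $a,b\in\mathcal A$;*

(iii) *$\mathrm d\varphi=0$;*

(iv) *$\mathcal L_\Phi\Lambda=0$;*

(v) *$a^c$ is tangent to $A$ for every $a\in\mathcal A$.*

*Proof.* Condition (ii) is part of (i). If (ii) holds, then the restriction has $[a,X]^{\mathsf v}=[a,X]$, so it inherits (1) and (2).

Since $\varphi(a)=\varphi(b)=1$ and $\Phi(\iota_a)=\Phi(\iota_b)=1$, the definitions give
$$\varphi([a,b])\;=\;-\,\mathrm d\varphi(a,b)\;=\;(\mathcal L_\Phi\Lambda)(\mathrm d\iota_a,\mathrm d\iota_b)\;=\;-\,a^c(\iota_\varphi)\circ b. \tag{6}$$
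Each of (ii)–(v) says that the corresponding member of (6) vanishes for all $a,b$. For (iii) this is because $\mathcal A$ is a generating set. For (iv) it is Lemma 2. For (v) it is because $A$ is the regular level set $\{\iota_\varphi=1\}$ and is covered by its sections. ∎

**Remark.** The first equality in (6) is used in [2] and [11]. The invariance (iv) is also derived from brackets of sections of $A$ in [11], Section 6.

## 5. Duality with aff-Poisson brackets

The fibres of $\rho\colon A^\dagger\to V^*$ are the integral lines of $\Phi$. Thus $\rho$ is an affine bundle modelled on $V^*\times\mathbb R$, and $C^\infty(V^*)$ consists of the functions on $A^\dagger$ annihilated by $\Phi$. As in [2], a section $\sigma$ of $\rho$ is encoded by the function $F_\sigma$ defined by
$$p-\sigma(\rho(p))=F_\sigma(p)\,\varphi .$$
The section is recovered as the zero set of $F_\sigma$. This identifies $\mathrm{Sec}(\rho)$ with
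$$\mathcal S=\{F\in C^\infty(A^\dagger):\ \Phi(F)=1\},$$
which is an affine space modelled on $C^\infty(V^*)$. The section $\sigma$ is linear exactly when $F_\sigma$ is linear, that is, when $F_\sigma=\iota_{a_\sigma}$ for some $a_\sigma\in\mathcal A$.

We let $f\in C^\infty(V^*)$ act by $\sigma\mapsto\sigma-f\varphi$, so that it adds $f$ to $F_\sigma$. The opposite convention only changes the sign of $\{\,,\}^{\mathsf v}$, and does not affect the following notion.

**Definition 2** ([2]). An *aff-Poisson bracket* on $\rho$ is an affine Lie bracket $\{\,,\}\colon\mathcal S\times\mathcal S\to C^\infty(V^*)$ such that $\{F,\cdot\}^{\mathsf v}$ is a vector field on $V^*$ for every $F\in\mathcal S$. It is *linear* if the bracket of any two linear sections is a linear function on $V^*$.

**Theorem 3** ([2], Theorem 19). *The formula $\{\sigma_1,\sigma_2\}=\iota_{[a_{\sigma_1},a_{\sigma_2}]}$ for linear sections, that is,*
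$$\{\iota_a,\iota_b\}=\iota_{[a,b]},\qquad a,b\in\mathcal A, \tag{7}$$
*determines a bijection between Lie affgebroid brackets on $A$ and linear aff-Poisson brackets on $\rho$.*

*Proof.* For every aff-Poisson bracket,
$$\{F,G\}(\rho(p))\ \text{ depends only on }\ \mathrm d_pF\ \text{ and }\ \mathrm d_pG. \tag{8}$$
Indeed, if $\mathrm d_pf=0$, then $\{F,G+f\}-\{F,G\}=\{F,f\}^{\mathsf v}$ vanishes at $\rho(p)$, and the bracket is skew-symmetric. By (8) and Lemma 2, the functions $\{\iota_a,\iota_b\}$ determine $\{F,G\}$ off the zero section of $V^*$, hence everywhere by continuity. So in (7) each of the two brackets determines the other, and only existence has to be shown.

Let a Lie affgebroid bracket be given, and let $\Lambda$ be the Poisson tensor of its hull. By Theorem 2, $\mathcal L_\Phi\Lambda=0$. For $F,G\in\mathcal S$ we therefore have
$$\Phi\{F,G\}_\Lambda=\{1,G\}_\Lambda+\{F,1\}_\Lambda=0 .$$
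Thus $\{\,,\}_\Lambda$ maps $\mathcal S\times\mathcal S$ into $C^\infty(V^*)$. The linear part of this restriction is $\{F,f\}^{\mathsf v}=\{F,f\}_\Lambda$. It is a derivation in $f$, and the Jacobi identity is inherited. So the restriction is an aff-Poisson bracket, and it satisfies (7).

Conversely, let a linear aff-Poisson bracket be given. Then (7) defines an affine Lie bracket on $\mathcal A$, and it remains to find its anchor. Put $H_a=\{\iota_a,\cdot\}^{\mathsf v}$, and define a vector field $\gamma(a)$ on $M$ by restriction to the zero section of $V^*$:
$$\gamma(a)(f)=H_a(f)\big|_M,\qquad f\in C^\infty(M).$$
It depends affinely on $a$. At the origin of $A^\dagger_m$ the differential of $\iota_a$ depends only on $a(m)$, so by (8) the same is true of $\gamma(a)$ at $m$. Hence $\gamma$ is given by a fibrewise affine map $A\to TM$, which is smooth because it takes smooth sections to smooth vector fields. Finally, for $X\in\mathrm{Sec}(V)$,
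$$\iota_{[a,fX]^{\mathsf v}}=H_a(f\iota_X)=f\,\iota_{[a,X]^{\mathsf v}}+H_a(f)\,\iota_X .$$
Differentiating this along the fibres of $V^*$ at the zero section, where $\iota_X=0$, gives (2). ∎

**Remark.** That the aff-Poisson bracket is a restriction of $\{\,,\}_\Lambda$ is observed in [2], after the proof of Theorem 19, and is used in [3] and [9]. Here Lemma 2 and evaluation on the zero section make the general correspondence with invariant Poisson tensors unnecessary.

## 6. Bundles of rank zero

No restriction on the rank is stated in [2]. For $n=0$, however, the bracket does not determine the anchor, and Theorems 1 and 3 must be read accordingly. A similar exception occurs in [5].

In this case $\mathcal A$ has a single element $a$, the bracket is zero, and a Lie affgebroid structure is just a vector field $\xi=\gamma(a)$. We have $V^*=M$ and $A^\dagger=M\times\mathbb R$, with fibre coordinate $y=\iota_a$ and $\Phi=\partial_y$. The Leibniz rule forces
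$$[fa,ga]^\wedge=\big(f\,\xi(g)-g\,\xi(f)\big)\,a .$$
This is a Lie bracket, since it is the bracket of linear functions for $\Lambda=\partial_y\wedge\xi$, which is Poisson because the two fields commute. So Theorem 1 holds if the extension is required to have the given anchor. Without this requirement, uniqueness fails when $\dim M>0$. Theorem 2 holds as stated, all five conditions being always satisfied.

Formula (7) now reads $0=0$, and every aff-Poisson bracket is linear, so (7) alone cannot determine the correspondence. The correct statement is that Lie affgebroid structures correspond to the brackets
$$\{y+f,\,y+g\}=\{y+f,\,y+g\}_\Lambda=\xi(g-f).$$
These are exactly the aff-Poisson brackets with zero bilinear part. Indeed, any such bracket has this form with $\xi=\{y,\cdot\}^{\mathsf v}$.

## 7. Concluding remarks

The hull theorem has been reduced to the consistency of formula (5) and to Lemma 1. The duality needs, in addition, only the linear Poisson tensor and Lemma 2. The Lie algebroid structure of the model bundle and the action of $\mathcal A$ on it by derivations were the starting point of the earlier proofs. Here they are consequences, since $\mathrm{Sec}(V)$ is an ideal of the hull by Theorem 2(iii).

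The argument of Section 3 uses no local frames and no partitions of unity. It applies without change to any module over a commutative real algebra, equipped with a surjective linear form whose kernel is a faithful module.

## Bibliography

Theorem numbers refer to the arXiv versions.

[1] T. J. Courant, *Dirac manifolds*, Trans. Amer. Math. Soc. **319** (1990), 631–661.

[2] K. Grabowska, J. Grabowski and P. Urbański, *Lie brackets on affine bundles*, Ann. Global Anal. Geom. **24** (2003), 101–130; arXiv:math/0203112.

[3] K. Grabowska, J. Grabowski and P. Urbański, *AV-differential geometry: Poisson and Jacobi structures*, J. Geom. Phys. **52** (2004), 398–446; arXiv:math/0402435.

[4] J. Grabowski, *Quasi-derivations and QD-algebroids*, Rep. Math. Phys. **52** (2003), 445–451; arXiv:math/0301234.

[5] J. Grabowski, D. Iglesias, J. C. Marrero, E. Padrón and P. Urbański, *Jacobi structures on affine bundles*, arXiv:math/0212052.

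[6] J.-C. Herz, *Pseudo-algèbres de Lie*, C. R. Acad. Sci. Paris **236** (1953), 1935–1937.

[7] P. J. Higgins and K. C. H. Mackenzie, *Algebraic constructions in the category of Lie algebroids*, J. Algebra **129** (1990), 194–230.

[8] J. Hu and A. Stern, *Hamiltonian mechanics and Lie algebroid connections*, arXiv:2304.00579.

[9] D. Iglesias, J. C. Marrero, E. Padrón and D. Sosa, *Lagrangian submanifolds and dynamics on Lie affgebroids*, arXiv:math/0505117.

[10] Y. Kosmann-Schwarzbach and F. Magri, *Poisson–Nijenhuis structures*, Ann. Inst. H. Poincaré Phys. Théor. **53** (1990), 35–81.

[11] E. Martínez, T. Mestdag and W. Sarlet, *Lie algebroid structures and Lagrangian systems on affine bundles*, J. Geom. Phys. **44** (2002), 70–95; arXiv:math/0203178.

[12] W. Sarlet, T. Mestdag and E. Martínez, *Lie algebroid structures on a class of affine bundles*, arXiv:math/0201264.
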